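\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}

\newcommand{\term}[1]{\textit{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dS}{\mathrm{d}\mathbb{S}^3}
\newcommand{\ip}[2]{\langle#1, #2\rangle}

\title{A Short Proof of the Rigidity of Koebe Polyhedra \\ and Inversive Distance Circle Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}\noindent
Bowers, Bowers and Lutz \cite{BBL} showed that proper, strictly convex, triangulated hyperbolic circle polyhedra are globally rigid, even when some adjacent circles are tangent. Their argument perturbs the tangencies away and relies on two earlier rigidity theorems. We give a direct proof from Euler's formula and the reversed Cauchy--Schwarz inequality. Its one geometric step is an arm lemma for vectors in Minkowski space, in which overlapping, tangent and disjoint circles are covered by the same computation. The proof does not need the faces to be triangles, and it uses only the first of the two conditions that define properness.
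\end{abstract}

\section{Introduction}

\paragraph{History and context.}
In 1936 Koebe \cite{Koebe} showed that every simplicial triangulation of the $2$-sphere is the tangency pattern of a circle packing, and that the pattern determines the packing up to M\"obius transformations. Through the work of Andreev \cite{Andreev} and Thurston \cite{Thurston} this was extended to circles that overlap at prescribed angles of at most $\pi/2$. Bowers and Stephenson \cite{BS} then allowed adjacent circles to be disjoint, at a prescribed inversive distance. In that generality uniqueness fails on the sphere, by examples of Ma and Schlenker \cite{MS}.

Uniqueness can be recovered from convexity. Each circle on $\mathbb{S}^2$ has a pole in $\mathbb{RP}^3$, and the poles of the circles of a packing are the vertices of its \term{Koebe polyhedron}. When the unit ball $\mathbb{B}^3$ is read as the Beltrami--Klein model of hyperbolic space, these vertices lie beyond infinity and the polyhedron is called \term{hyperideal}. The inversive distances fix the shapes of its faces. Uniqueness of the packing is therefore an analogue of Cauchy's theorem \cite{Cauchy} that a convex polyhedron is determined by its faces.

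\paragraph{The question addressed.}
Bao and Bonahon \cite{BB} proved rigidity for hyperideal polyhedra whose edges all pass through $\mathbb{B}^3$. Bowers, Bowers and Pratt \cite{BBP} allowed each edge either to pass through the ball or to miss its closure, under a condition on the vertex links called \term{properness}. They had to exclude edges tangent to $\mathbb{S}^2$, which correspond to tangent circles. Such an edge gives the link an ideal vertex, and their arm lemma does not apply to sides of infinite length. Bowers, Bowers and Lutz \cite{BBL} admitted tangent edges for triangulated polyhedra. We give a simpler proof of their main theorem, which is the triangulated, proper case of Theorem~\ref{thm:main} below. It has the following two geometric forms, the first of which appears in \cite{BBL} for triangular faces.

\begin{Theorem}\label{thm:A}
Suppose that two proper, strictly convex hyperideal polyhedra, with all face planes meeting $\mathbb{B}^3$, have the same combinatorics and congruent corresponding faces. Then they differ by an isometry of hyperbolic $3$-space.
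\end{Theorem}

\begin{Theorem}\label{thm:B}
Suppose that two proper, strictly convex hyperbolic inversive distance circle packings for one triangulation of $\mathbb{S}^2$ are consistently oriented and have the same inversive distance on each edge. Then they differ by a M\"obius transformation.
\end{Theorem}

The proof in \cite{BBL}, the only earlier one known to us, uses Bowers's infinitesimal rigidity theorem \cite{Bowers} and the constant rank theorem to deform the two polyhedra until no tangency remains. It then checks that properness survives the deformation, applies the main theorem of \cite{BBP}, and passes to a limit. We use none of these steps or results. Instead we describe a link by vectors and compare their Lorentz products, which remain finite where lengths do not. The arm lemma becomes a three-term inequality, and its proof never asks whether a vertex of the link is visible, ideal or hyperideal.

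The overall scheme of labelling edges and counting sign changes is Cauchy's. Its application to hyperbolic links inside the disks is due to \cite{BBP}, and the Minkowski description of circle polyhedra follows \cite{Bowers,BBL}. The classical arm lemma is usually proved by opening one angle at a time \cite{SZ}; for other comparison results of this kind in the hyperbolic plane, see \cite{Epstein,GS} and \cite[Lemma~3.6]{HHLQ}. Our argument is closest to Connelly's stress proof of the Euclidean arm lemma \cite{Connelly}, from which we take the idea of evaluating a linear relation among four points of one polygon on the other polygon. Ni \cite{Ni} makes a related transfer between cones in the spherical case. Connelly concludes from the positivity of a square. That is unavailable in Lorentzian signature, and we replace it with a timelike base point, the reversed Cauchy--Schwarz inequality, and the Wronskian argument of Sturm comparison.

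\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} fixes notation and recalls Cauchy's counting lemma with its proof. Section~\ref{sec:proper} expresses links and properness in terms of vectors and states a four vertex lemma. Section~\ref{sec:unique} deduces the main theorem from it. Section~\ref{sec:links} proves the arm lemma and the four vertex lemma, and then derives Theorems~\ref{thm:A} and~\ref{thm:B}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Disks as vectors in Minkowski space}

Let $\RR^{3,1}$ be $\RR^4$ with the product $\ip{x}{y}=x_1y_1+x_2y_2+x_3y_3-x_4y_4$. A vector $x\neq0$ is \term{timelike} if $\ip{x}{x}<0$ and \term{null} if $\ip{x}{x}=0$. In either case it is \term{future} or \term{past} according as $x_4>0$ or $x_4<0$. We write $\HH^3$ for the set of future vectors with $\ip{x}{x}=-1$, and $\dS$ for the \term{de Sitter sphere} $\ip{x}{x}=1$.

The points of $\mathbb{S}^2$ are the rays of future null vectors $\xi$. A vector $p\in\dS$ stands for the disk $\{\xi:\ip{\xi}{p}>0\}$, and the \term{inversive distance} of two disks $p,q$ is $-\ip{p}{q}$.

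\subsection{Lorentz and M\"obius transformations}

The linear isometries of $\RR^{3,1}$ that preserve $\HH^3$ are the \term{inversive transformations}. They are the isometries of hyperbolic space, and those of determinant $1$ are the \term{M\"obius transformations}. The reflection in $p^\perp$, for $p\in\dS$, is the inversion in the boundary circle of $p$.

Let $x\in\HH^3$ and let $y$ be timelike or null. Moving $x$ to $(0,0,0,1)$ shows that
\begin{equation}\label{eq:CS}
y \text{ is future}\iff\ip{x}{y}<0,
\qquad\text{and in that case}\quad -\ip{x}{y}\geq\sqrt{-\ip{y}{y}}.
\end{equation}
This is the \term{reversed Cauchy--Schwarz inequality}.

\subsection{Circle polyhedra}

Let $G$ be a $3$-connected plane graph. Its faces are bounded by cycles without chords, and two faces with a common edge have no further common vertex. A \term{circle polyhedron}, or \term{c-polyhedron}, $P$ with combinatorics $G$ has a disk $p_v\in\dS$ for each vertex $v$, the disks of each face spanning a hyperplane. As in \cite[Section~2.3]{BBL}, it is \term{strictly convex} and \term{hyperbolic} when each face $F$ has an \term{orthodisk} $n_F\in\dS$ with
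\begin{equation}\label{eq:convex}
\ip{n_F}{p_v}=0\quad\text{for } v\in F,\qquad \ip{n_F}{p_v}<0\quad\text{for } v\notin F.
\end{equation}
The boundary of $n_F$ is the \term{orthocircle} of $F$. The hyperideal polyhedron of $P$ is the image in $\mathbb{RP}^3$ of the cone generated by the $p_v$.

Let $vw$ be an edge with faces $A$ and $B$, and let $a\in A$ and $b\in B$ be vertices other than $v,w$. Then
\begin{equation}\label{eq:basis}
p_v,\ p_w,\ p_a,\ p_b\quad\text{is a basis of }\RR^{3,1}.
\end{equation}
To see this, pair a linear relation among them with $n_A$, with $n_B$, and with the orthodisk of a third face at $v$.

\paragraph{Congruence and orientation.}
Let $Q$ be a second such c-polyhedron on $G$, with disks $q_v$. All other objects attached to $Q$ carry a prime. We call $P$ and $Q$ \term{locally congruent} if for each face $F$ some M\"obius transformation $\phi_F$ satisfies $\phi_F(p_v)=q_v$ for all $v\in F$. We call them \term{consistently oriented} if some basis \eqref{eq:basis} has the same orientation as the corresponding basis for $Q$.

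Orientation is an explicit hypothesis in \cite{BBP} and is left implicit in \cite{BBL}. It is needed for M\"obius congruence, because every $P$ is locally congruent to its mirror image: compose the reflection with the inversion in the orthocircle of each face.

\subsection{Cauchy's counting lemma}

Sign changes in a cyclic sequence are always counted with the zeros deleted, so their number is even.

\begin{Lemma}[Cauchy]\label{lem:count}
Label the edges of a simple plane graph by $+$, $-$ and $0$, not all by $0$. Then around some endpoint of a nonzero edge there are fewer than four sign changes.
\end{Lemma}

\begin{proof}
Suppose not. Take a connected component of the graph formed by the nonzero edges, with $N_0$ vertices, $N_1$ edges and $N_2$ faces. Its degrees are at least four, so each face has a boundary walk of length $k\geq3$. The number of sign changes along this walk is even and at most $k$, hence at most $2k-4$. Counting the corners at which the sign changes, first by vertices and then by faces, gives $4N_0\leq4N_1-4N_2$. By Euler's formula the right side is $4N_0-8$, a contradiction.
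\end{proof}

\section{Links and Properness of c-Polyhedra}\label{sec:proper}

\subsection{The link of a vertex}

Let $P$ be a strictly convex hyperbolic c-polyhedron and fix a vertex $v$. List its neighbours cyclically as $v_1,\dots,v_d$, where $d\geq3$ and indices are taken modulo $d$. Let $F_i$ be the face containing $v,v_i,v_{i+1}$, and put
\[
n_i=n_{F_i},\qquad u_i=p_{v_i}-\ip{p_{v_i}}{p_v}\,p_v .
\]
These vectors lie in $p_v^\perp$. By \eqref{eq:basis}, any three consecutive $u_i$ form a basis of $p_v^\perp$, and by \eqref{eq:convex},
\begin{equation}\label{eq:link}
\ip{n_i}{u_j}=0\quad\text{for } j\in\{i,i+1\},\qquad \ip{n_i}{u_j}<0\quad\text{otherwise.}
\end{equation}

\subsection{Properness}

The map $x\mapsto x+p_v$ identifies the hyperbolic plane $\HH^2_v=\HH^3\cap p_v^\perp$ with the disk $p_v$. Its inverse scales a null vector $\xi$ so that $\ip{\xi}{p_v}=1$ and then subtracts $p_v$. Products with the $n_i$ are unchanged. Hence the arc of the $i$th orthocircle inside the disk, and the part of the disk outside all the orthodisks $n_i$, become
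\[
\ell_i=\{x\in\HH_v^2:\ip{n_i}{x}=0\},\qquad
H_v=\{x\in\HH_v^2:\ip{n_i}{x}\leq0\text{ for all }i\}.
\]

\begin{Definition}[{\cite[Section~3.2]{BBL}}]
The c-polyhedron $P$ is \term{proper} if, for every $v$ and $i$,
\begin{enumerate}
\item[(i)] $\ell_i\cap H_v$ is an arc of positive length, and
\item[(ii)] the common point, common ideal point, or common perpendicular segment of $\ell_{i-1}$ and $\ell_i$, whichever exists, lies in $H_v$ or its ideal boundary.
\end{enumerate}
\end{Definition}

We call $P$ \term{weakly proper} if (i) holds. The main theorem uses properness only through the next lemma.

\begin{Lemma}\label{lem:timelike}
If $P$ is weakly proper, then for each $i$ there are $s_i,t_i>0$ with $x_i=s_iu_i+t_iu_{i+1}\in\HH^3$.
\end{Lemma}

\begin{proof}
A point of $\ell_i\cap H_v$ is orthogonal to $p_v$ and $n_i$, so it has the form $su_i+tu_{i+1}$. Pairing it with $n_{i+1}$ and $n_{i-1}$ gives $s,t\geq0$, by \eqref{eq:link}. At most two points of the arc have $st=0$, and any other point will do.
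\end{proof}

\subsection{A four vertex lemma}

For two c-polyhedra $P$ and $Q$ on $G$ and any vertices $a,b$, put
\[
\Delta(a,b)=\ip{p_a}{p_b}-\ip{q_a}{q_b}.
\]
This is the increase in inversive distance on passing from $P$ to $Q$. We prove the following lemma in Section~\ref{sec:links}.

\begin{Lemma}\label{lem:four}
Let $P$ and $Q$ be locally congruent, strictly convex hyperbolic c-polyhedra, with $P$ weakly proper. At each vertex $v$, the cyclic sequence $\delta_i=\Delta(v_{i-1},v_{i+1})$ is either identically zero or has at least four sign changes.
\end{Lemma}

\section{Uniqueness of c-Polyhedra}\label{sec:unique}

\begin{Theorem}\label{thm:main}
Let $P$ and $Q$ be locally congruent, strictly convex hyperbolic circle polyhedra, and suppose that $P$ is proper, or just weakly proper. Then an inversive transformation carries $p_v$ to $q_v$ for every $v$. It is a M\"obius transformation exactly when $P$ and $Q$ are consistently oriented.
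\end{Theorem}

\begin{proof}
We label each edge by a sign, show that all labels vanish, and then assemble the congruences of the faces into one map.

\paragraph{Labelling the edges.}
With $A,B,a,b$ as in \eqref{eq:basis}, label the edge $vw$ by the sign of $\Delta(a,b)$. For triangular faces there is only one choice of $a$ and $b$, and in general the choice does not matter. Indeed, any other choice $\tilde a\in A$ has $p_{\tilde a}=\lambda p_a+\mu p_v+\nu p_w$, and pairing with $n_B$ shows that $\lambda>0$. Applying $\phi_A$ gives the same relation in $Q$. Since $\Delta$ vanishes on pairs of vertices of $B$, we get $\Delta(\tilde a,b)=\lambda\Delta(a,b)$. The same argument applies to $b$.

The labels around a vertex are thus the signs of the $\delta_i$ of Lemma~\ref{lem:four}. By that lemma and Lemma~\ref{lem:count}, every label is $0$.

\paragraph{Assembling the congruence.}
For each face $F$, the map $\phi_F$ takes $n_F^\perp$ to $(n'_F)^\perp$, so $\phi_F(n_F)=\pm n'_F$. Following it by the reflection in $(n'_F)^\perp$ if necessary, we obtain an inversive transformation $\psi_F$ with $\psi_F(n_F)=n'_F$ and $\psi_F(p_v)=q_v$ for $v\in F$.

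Consider again an edge $vw$. Because $\Delta(a,b)=0$, the bases $p_v,p_w,p_a,p_b$ and $q_v,q_w,q_a,q_b$ have the same Gram matrix. The linear map $\psi$ taking the first to the second is therefore an isometry. It agrees with $\psi_A$ on $n_A^\perp$, so $\psi(n_A)=\pm n'_A$. The sign is $+$, because $\ip{\psi(n_A)}{q_b}=\ip{n_A}{p_b}$ and $\ip{n'_A}{q_b}$ are both negative. Hence $\psi=\psi_A$, and likewise $\psi=\psi_B$.

Adjacent faces thus have the same map, so all the $\psi_F$ coincide, and their common value carries $P$ to $Q$. Its determinant is $1$ exactly when it preserves the orientation of a basis \eqref{eq:basis}.
\end{proof}

\section{Links Revisited}\label{sec:links}

\subsection{An arm lemma}

Let $P$, $Q$ and $v$ be as in Lemma~\ref{lem:four}. The M\"obius transformation $\phi_{F_i}$ takes $u_i,u_{i+1}$ to $u'_i,u'_{i+1}$. With $s_i,t_i>0$ from Lemma~\ref{lem:timelike}, it follows that both
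\[
x_i=s_iu_i+t_iu_{i+1}\qquad\text{and}\qquad x'_i=s_iu'_i+t_iu'_{i+1}
\]
lie in $\HH^3$. Moreover $\ip{u_i}{u_j}=\ip{p_{v_i}}{p_{v_j}}-\ip{p_{v_i}}{p_v}\ip{p_{v_j}}{p_v}$, and the last term is the same for $P$ and $Q$. Hence
\begin{equation}\label{eq:gram}
\begin{gathered}
\ip{u'_i}{u'_i}=\ip{u_i}{u_i},\qquad \ip{u'_i}{u'_{i+1}}=\ip{u_i}{u_{i+1}},\\
\ip{u'_{i-1}}{u'_{i+1}}=\ip{u_{i-1}}{u_{i+1}}-\delta_i .
\end{gathered}
\end{equation}
These facts and \eqref{eq:link} are symmetric in the two polyhedra. We may therefore exchange $P$ and $Q$, which negates every $\delta_i$, and we may rotate or reverse the numbering.

Take $o=x_d$ and $o'=x'_d$ as base points, and set
\[
f_i=\ip{o}{u_i}-\ip{o'}{u'_i}.
\]
When $u_i$ and $u'_i$ represent points of the hyperbolic plane, $f_i\geq0$ says that $u'_i$ is at least as far from $o'$ as $u_i$ is from $o$. Since $o=s_du_d+t_du_1$, equations \eqref{eq:gram} give
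\begin{equation}\label{eq:start}
f_1=f_d=0,\qquad f_2=s_d\,\delta_1 .
\end{equation}

\begin{Lemma}[Arm lemma]\label{lem:arm}
Let $1\leq k\leq d-1$ and suppose that $\delta_1,\dots,\delta_k\geq0$. Then $f_{k+1}\geq0$, and the inequality is strict if $\delta_k>0$.
\end{Lemma}

\begin{proof}
For $k=1$ this is \eqref{eq:start}. Otherwise let $2\leq i\leq k$. Expand $o$ in three consecutive vectors of the first link, and use the same coefficients in the second:
\[
o=\alpha u_{i-1}+\beta u_i+\gamma u_{i+1},\qquad
y=\alpha u'_{i-1}+\beta u'_i+\gamma u'_{i+1}.
\]
By \eqref{eq:link}, $\ip{n_j}{o}<0$ for $1\leq j\leq d-1$. Taking $j=i$ and $j=i-1$ shows that $\alpha,\gamma>0$. Now \eqref{eq:gram} gives
\[
\ip{y}{y}=-1-2\alpha\gamma\delta_i\leq-1,\qquad
\ip{y}{x'_i}=\ip{o}{x_i}-\alpha t_i\delta_i<0,
\]
where $\ip{o}{x_i}<0$ because $o,x_i\in\HH^3$. So $y$ is future timelike by \eqref{eq:CS}, and the inequality in \eqref{eq:CS}, applied to $o'$ and $y$, yields
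\begin{equation}\label{eq:key}
\alpha f_{i-1}+\beta f_i+\gamma f_{i+1}=\ip{o}{o}-\ip{o'}{y}\geq\sqrt{1+2\alpha\gamma\delta_i}-1\geq0 .
\end{equation}

We compare $f_j$ with $h_j=-\ip{n_d}{u_j}$, which is zero for $j=1,d$ and positive in between. Since $\ip{n_d}{o}=0$, we have $\alpha h_{i-1}+\beta h_i+\gamma h_{i+1}=0$. The Wronskian $W_j=f_{j+1}h_j-f_jh_{j+1}$ therefore satisfies
\[
\gamma W_i-\alpha W_{i-1}=h_i\,(\alpha f_{i-1}+\beta f_i+\gamma f_{i+1})\geq0,
\]
strictly if $\delta_i>0$, by \eqref{eq:key}. As $W_1=0$, induction gives $W_2,\dots,W_k\geq0$, with $W_k>0$ if $\delta_k>0$. Finally, $f_2\geq0$ and $h_if_{i+1}=W_i+h_{i+1}f_i$, so a second induction gives the claim.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:four}}

\begin{proof}
Suppose that the $\delta_i$ are not all zero and have fewer than four sign changes. After exchanging $P$ and $Q$ if necessary, some $\delta_i$ is positive.

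If none is negative, number the neighbours so that $\delta_{d-1}>0$. Lemma~\ref{lem:arm} with $k=d-1$ gives $f_d>0$, contrary to \eqref{eq:start}.

Otherwise there are exactly two sign changes, and we can number the neighbours so that, for some $1\leq k\leq d-1$,
\[
\delta_1,\dots,\delta_{k-1}\geq0,\qquad\delta_k>0,\qquad\delta_{k+1},\dots,\delta_d\leq0 .
\]
Lemma~\ref{lem:arm} gives $f_{k+1}>0$, and in particular $k+1<d$. Now exchange $P$ and $Q$ and reverse the numbering by $i\mapsto d+1-i$, keeping the same two base points. Lemma~\ref{lem:arm} applies to $-\delta_d,\dots,-\delta_{k+2}\geq0$ and gives $-f_{k+1}\geq0$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Proof of Theorems~\ref{thm:A} and~\ref{thm:B}}

\begin{proof}
In both theorems we have proper, strictly convex hyperbolic c-polyhedra $P$ and $Q$ whose corresponding faces have equal Gram matrices. To apply Theorem~\ref{thm:main}, we need only check that they are locally congruent.

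Let $F_i$ be a face at $v$. The equality of Gram matrices gives a linear isometry $n_i^\perp\to(n'_i)^\perp$ matching the disks of $F_i$. Extend it to an isometry $\phi$ of $\RR^{3,1}$ with determinant $1$. Then $\phi$ is a M\"obius transformation unless it exchanges future and past.

Suppose it does. Then $\phi(x_i)$ is a past timelike positive combination of $u'_i$ and $u'_{i+1}$. Lemma~\ref{lem:timelike}, applied to $Q$, gives a future timelike positive combination $z$ of the same two vectors. The vector $\phi(x_i)-cz$ is past timelike for all $c\geq0$. Increasing $c$ until a coefficient vanishes, we find that $u'_j$ is past timelike for $j=i$ or $j=i+1$. The lines $\ell'_{j-1}$ and $\ell'_j$ then cross at a positive multiple of $-u'_j$. But $\ip{n'_{j+1}}{-u'_j}>0$, so this point lies outside $H'_v$, contrary to the properness of $Q$.
\end{proof}

\subsection{A conjecture}

Weak properness entered the arm lemma only to supply a timelike base point and to show that $y$ is future. We do not know whether the conclusion depends on it.

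\medskip
\noindent\textbf{Conjecture.} Theorem~\ref{thm:main} holds with no properness assumption.

\end{document}
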